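\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=3cm]{geometry}
\usepackage{mathtools,amsthm,amssymb}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Sk}{\mathfrak{S}_k}
\newcommand{\Q}{\mathrm{Q}}
\newcommand{\Qs}{\mathrm{Q}_{\mathrm{s}}}
\newcommand{\aQ}{\widetilde{\mathrm{Q}}}
\newcommand{\aQs}{\widetilde{\mathrm{Q}}_{\mathrm{s}}}
\newcommand{\R}{\mathrm{R}}
\newcommand{\Rs}{\mathrm{R}_{\mathrm{s}}}
\newcommand{\symleq}{\leq_{\mathrm{s}}}
\newcommand{\symasympleq}{\lesssim_{\mathrm{s}}}

\title{A Short Proof that Subrank and Symmetric Subrank\\ Agree Asymptotically}
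\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Christandl, Fawzi, Ta and Zuiddam (arXiv:2104.01130) showed that a symmetric $k$-tensor has the same asymptotic subrank and asymptotic symmetric subrank, over any algebraically closed field of characteristic zero or greater than $k$. More generally, they showed that asymptotic restriction between symmetric tensors can be carried out with one and the same linear map on all legs.

We give a simpler proof of both theorems. The normal form and the combinatorial construction of the original argument are replaced by the observation that a symmetric tensor of rank greater than one is an irreducible polynomial.
The proof extends to tensors without any symmetry: over the same fields, the two asymptotic subranks agree for every tensor. This rules out, over these fields, a separation conjectured by the same authors.
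\end{abstract}

\tableofcontents

\section{Introduction}

The subrank $\Q(f)$ of a $k$-tensor $f$, due to Strassen \cite{Str87}, is the size of the largest unit tensor that $f$ can be turned into by $k$ linear maps, one for each leg. Christandl, Fawzi, Ta and Zuiddam~\cite{CFTZ} defined the \emph{symmetric subrank} $\Qs(f)$ by insisting that these $k$ maps be equal. We study how much is lost through this requirement on large powers of $f$.

\subsection{Motivation: An asymptotic form of Comon's conjecture}

Even for complex symmetric tensors, $\Qs(f)$ can be smaller than $\Q(f)$ \cite{Shi22}. The main theorem of \cite{CFTZ} says that this gap does not affect the rate of growth under powering: for symmetric~$f$, the asymptotic subrank $\aQ(f)$ equals the asymptotic symmetric subrank $\aQs(f)$. In its general form, the theorem identifies the asymptotic restriction preorder on symmetric tensors with its symmetric counterpart. It is this form that links the asymptotic spectrum of symmetric tensors to Strassen's asymptotic spectrum \cite{Str88}. Our purpose is to give a short, self-contained proof of both statements (Theorems~\ref{th:subrank} and~\ref{th:restriction}).

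\subsection{From restriction to symmetric restriction}

Suppose that a symmetric tensor $g$ is obtained from $f^{\otimes n}$ by maps $A_1,\dots,A_k$. Applying the single map $A_1+\dots+A_k$ to all legs produces $k^k$ terms, indexed by the functions $I\colon[k]\to[k]$. The terms indexed by permutations equal $g$, and the others have to be removed.

We spend one extra copy of $f$ on each term. Viewing $f$ as a multilinear form, the copy assigned to a non-permutation $I$ only has to supply vectors with
\begin{equation}\label{eq:idea}
	f(v_1,\dots,v_k)=1,\qquad f(v_{I(1)},\dots,v_{I(k)})=0.
\end{equation}
It does not matter what this copy does to the other unwanted terms. Such vectors exist for a general reason. Unless $f$ has rank at most one, the first polynomial in \eqref{eq:idea} is irreducible. The second has the same degree and omits a variable, so its zero set cannot lie inside that of the first. One multilinear expansion then finishes the proof (Section~\ref{sec:symmetric}).

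\subsection{Tensors without symmetry}

It is conjectured in \cite[Section~3.1]{CFTZ} that $\aQs(f)<\aQ(f)$ for some tensors of order $k\geq3$. Since the argument above depends on irreducibility more than on symmetry, it also applies to this question. In Section~\ref{sec:general} we prove that $\aQs(f)=\aQ(f)$ for \emph{all} tensors over $\CC$, and over every algebraically closed field in which $k!\neq0$. Over these fields the two parameters therefore give identical upper bounds on the Shannon capacity of hypergraphs.

\subsection{Related work}

The only earlier proof of Theorems~\ref{th:subrank} and~\ref{th:restriction} that we know is the one in \cite{CFTZ}, which has three steps. The first shows that tensoring with $h=\sum_{\sigma\in\Sk}e_{\sigma(1)}\otimes\dots\otimes e_{\sigma(k)}$ makes any restriction between symmetric tensors symmetric \cite[Lemma~3.8]{CFTZ}. The second changes basis to clear all but one of the diagonal coefficients of $f$ \cite[Lemma~3.10]{CFTZ}. The third picks an extremal type in the support of $f$, forms the power of $f$ indexed by that type class, and locates $h$ in it by a combinatorial argument \cite[Lemma~3.9]{CFTZ}.

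The shape of our map $B$ in \eqref{eq:B} is taken from their first step, and product vectors in a bounded power of $f$ are also used in their third step. What we contribute is the term-by-term removal through irreducibility, which makes the change of basis, the types and the combinatorial argument unnecessary. The facts about polynomials that we use are classical: unique factorization and the Nullstellensatz for a single equation. Remark~\ref{rem:elementary} shows that the latter can be avoided too.

Comon's conjecture \cite{CGLM08} is the corresponding non-asymptotic statement for tensor rank. It was refuted by Shitov \cite{Shi18}, and Lovitz \cite{Lov26} recently gave a much smaller counterexample. For invertible maps over $\CC$ no extra copies are needed, by a theorem of Belitskii and Sergeichuk \cite{BS06}. The symmetric subrank of generic symmetric tensors is studied in \cite{BDNS26}.

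\section{Symmetric tensors}\label{sec:symmetric}

In this section we fix notation, state the theorems of \cite{CFTZ}, and prove them. Unless stated otherwise, $k\geq2$ and $\FF$ is an algebraically closed field of characteristic zero or at least $k+1$.

\subsection{Tensors as multilinear forms}

We regard a $k$-tensor $f\in(\FF^d)^{\otimes k}$ as a $k$-linear form $f(v_1,\dots,v_k)$ on $V=\FF^d$. It is \emph{symmetric} if it is unchanged by permuting its arguments. The product of a tensor $f$ on $V$ and a tensor $g$ on $U$ is the $k$-tensor on $V\otimes U$ determined by
\[
	(f\otimes g)(v_1\otimes u_1,\dots,v_k\otimes u_k)=f(v_1,\dots,v_k)\,g(u_1,\dots,u_k).
\]
The \emph{unit tensor} $\langle r\rangle$ is the form $\sum_{s=1}^r (v_1)_s\cdots(v_k)_s$ on $\FF^r$.

\begin{definition}[Restriction and subrank]
For tensors $f$ on $V$ and $g$ on $U$, the notation $g\leq f$ means that
$g(x_1,\dots,x_k)=f(A_1x_1,\dots,A_kx_k)$
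for some linear maps $A_i\colon U\to V$, and $g\symleq f$ means that this holds with $A_1=\dots=A_k$. We set
\[
	\Q(f)=\max\{r:\langle r\rangle\leq f\},\qquad \Qs(f)=\max\{r:\langle r\rangle\symleq f\}.
\]
\end{definition}

\begin{definition}[Asymptotic versions]
We set
\[
	\aQ(f)=\lim_{n\to\infty}\Q(f^{\otimes n})^{1/n},\qquad
	\aQs(f)=\limsup_{n\to\infty}\Qs(f^{\otimes n})^{1/n},
\]
where the first limit exists by Fekete's lemma. We write $g\lesssim f$ if $g^{\otimes n}\leq f^{\otimes(n+o(n))}$, and $g\symasympleq f$ if $g^{\otimes n}\symleq f^{\otimes(n+o(n))}$.
\end{definition}

A tensor is also a polynomial in the $kd$ coordinates of $v=(v_1,\dots,v_k)$, and we call it \emph{irreducible} if this polynomial is. We identify $[k]^k$ with the set of functions $I\colon[k]\to[k]$ and write
\[
	f_I(v)=f(v_{I(1)},\dots,v_{I(k)}).
\]

\subsection{Asymptotic subrank and asymptotic restriction}

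The following are Theorems~3.4 and~3.5 of \cite{CFTZ}.

\begin{theorem}\label{th:subrank}
	Every symmetric $k$-tensor $f$ satisfies $\aQs(f)=\aQ(f)$.
\end{theorem}

\begin{theorem}\label{th:restriction}
	For symmetric $k$-tensors $f$ and $g$, the relations $g\lesssim f$ and $g\symasympleq f$ are equivalent.
\end{theorem}

Both come from the fact that a fixed number of extra copies makes any restriction symmetric. We do not try to optimize this number.

\begin{theorem}\label{th:copies}
	Let $f$ and $g$ be symmetric $k$-tensors, let $n\geq1$, and put $c=k^k$. If $g\leq f^{\otimes n}$, then $g\symleq f^{\otimes(n+c)}$.
\end{theorem}

We need two short lemmas about polynomials.

\begin{lemma}\label{lem:irreducible}
	A symmetric $k$-tensor $f$ is either irreducible or equal to $\ell(v_1)\cdots\ell(v_k)$ for a linear form $\ell$.
\end{lemma}
\begin{proof}
	We may assume $f\neq0$. As $f$ is homogeneous of degree one in each $v_i$, its irreducible factors are multilinear forms in disjoint sets of arguments. These sets partition $[k]$. By unique factorization the partition is $\Sk$-invariant, so it has either one part or $k$ parts. In the second case $f=\ell_1(v_1)\cdots\ell_k(v_k)$. Symmetry makes the $\ell_i$ proportional, and the remaining scalar is absorbed by taking a $k$th root.
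\end{proof}

The second lemma does not assume symmetry. It uses Hilbert's Nullstellensatz \cite[Chapter~IX, \S1]{Lang} in this form: if a polynomial $p$ over $\FF$ vanishes at every zero of a polynomial $q$, then $q$ divides a power of $p$.

\begin{lemma}\label{lem:separate}
	Let $f$ be an irreducible $k$-tensor and let $I\in[k]^k$. If $f_I$ is not a nonzero scalar multiple of $f$, then there is a tuple $v$ with $f(v)=1$ and $f_I(v)=0$.
\end{lemma}
\begin{proof}
	If $f$ vanished at every zero of $f_I$, then $f_I$ would divide a power of $f$, so that $f_I=\lambda f^e$ with $\lambda\neq0$. Comparing degrees gives $e=1$, which is excluded. Hence $f(v)\neq0=f_I(v)$ for some $v$, and we rescale $v$ to get $f(v)=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:copies}]
	Put $t=f^{\otimes n}$ and write $g(x_1,\dots,x_k)=t(A_1x_1,\dots,A_kx_k)$.

	Suppose first that $f$ is irreducible. If $I$ is not a permutation, then $f_I$ omits one of the $v_i$ and so is not a nonzero multiple of $f$. By Lemma~\ref{lem:separate} we can therefore choose, for each $I\in[k]^k$, a tuple $v^I$ such that $f(v^I)=1$, and $f_I(v^I)=0$ unless $I$ is a permutation. Define
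	\begin{equation}\label{eq:B}
		Bx=\sum_{i=1}^k A_ix\otimes\bigotimes_{I\in[k]^k}v^I_i\ \in\ V^{\otimes n}\otimes V^{\otimes c}.
	\end{equation}
	By multilinearity,
	\begin{equation}\label{eq:expand}
		f^{\otimes(n+c)}(Bx_1,\dots,Bx_k)=\sum_{J\in[k]^k}t(A_{J(1)}x_1,\dots,A_{J(k)}x_k)\prod_{I\in[k]^k}f_J(v^I).
	\end{equation}
	If $J$ is not a permutation, the factor with $I=J$ is zero. If $J=\sigma$ is a permutation, every factor $f_\sigma(v^I)$ is $1$, and the symmetry of $t$ and $g$ gives
	\[
		t(A_{\sigma(1)}x_1,\dots,A_{\sigma(k)}x_k)=t(A_1x_{\sigma^{-1}(1)},\dots,A_kx_{\sigma^{-1}(k)})=g(x_1,\dots,x_k).
	\]
	So \eqref{eq:expand} equals $k!\,g(x_1,\dots,x_k)$, and we multiply $B$ by a $k$th root of $1/k!$.

	Otherwise $f=\ell(v_1)\cdots\ell(v_k)$ by Lemma~\ref{lem:irreducible}. Then $g$ is also a product of $k$ linear forms, so $g=\ell'(x_1)\cdots\ell'(x_k)$ by the same lemma. If $\ell=0$, then $g=0$ and we take $B=0$. If not, we pick $u$ with $\ell(u)=1$ and take $Bx=\ell'(x)\,u^{\otimes(n+c)}$.
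\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:subrank}]
	Unit tensors are symmetric, so Theorem~\ref{th:copies} gives
	\[
		\Q(f^{\otimes n})\leq\Qs(f^{\otimes(n+c)})\leq\Q(f^{\otimes(n+c)}).
	\]
	Take $(n+c)$th roots and let $n\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:restriction}]
	If $g^{\otimes n}\leq f^{\otimes(n+o(n))}$, then $g^{\otimes n}\symleq f^{\otimes(n+o(n)+c)}$ by Theorem~\ref{th:copies}. The converse holds because $\symleq$ implies $\leq$.
\end{proof}

This completes the proof of the main results. We add two remarks, neither of which is needed above.

\begin{remark}[Avoiding the Nullstellensatz]\label{rem:elementary}
	For a symmetric $f$ of rank greater than one and a non-permutation $I$, a solution of \eqref{eq:idea} can be found from a root of a binary form. Choose $x,x'$ such that $f(x,\cdot,\dots,\cdot)$ and $f(x',\cdot,\dots,\cdot)$ are linearly independent. Their quotient is not constant, so it depends on some argument, and by symmetry on $v_2$. We can thus fix $v_3,\dots,v_k$ so that $f(x,\cdot,v_3,\dots,v_k)$ and $f(x',\cdot,v_3,\dots,v_k)$ are linearly independent. After relabelling, $I$ takes the value $1$ but not the value $2$. Then $f_I(v)$ does not involve $v_2$ and is homogeneous of positive degree in $v_1$, so it vanishes at some nonzero $v_1\in\operatorname{span}(x,x')$. Finally choose $v_2$ with $f(v)=1$.
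\end{remark}

\begin{remark}[Asymptotic rank]
	Let $\R(g)$ and $\Rs(g)$ be the least $r$ with $g\leq\langle r\rangle$ and $g\symleq\langle r\rangle$, respectively. Since $\langle2\rangle^{\otimes n}=\langle2^n\rangle$, Theorem~\ref{th:copies} with $f=\langle2\rangle$ gives $\Rs(g)\leq2^{c+1}\R(g)$ for all symmetric $g$. Applied to powers of $g$, this recovers the equality of asymptotic rank and asymptotic symmetric rank in \cite[Theorem~3.6]{CFTZ}. The better constant $2^{k-1}$ given there comes from writing a product of $k$ linear forms as a sum of $2^{k-1}$ many $k$th powers, and does not depend on the two steps that we have replaced.
\end{remark}

\section{Arbitrary tensors}\label{sec:general}

In Section~\ref{sec:symmetric} the terms of \eqref{eq:expand} that survived were indexed by $\Sk$. In this section we drop the symmetry of $f$. The surviving terms are then indexed by a subgroup, and this still suffices for the subrank. For matrices the result is contained in \cite[Theorem~3.3]{CFTZ}.

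\begin{theorem}\label{th:general}
	Every $k$-tensor $f\in(\FF^d)^{\otimes k}$ satisfies $\aQs(f)=\aQ(f)$.
\end{theorem}
\begin{proof}
	We may assume $f\neq0$, and we only have to show $\aQs(f)\geq\aQ(f)$.

	Suppose that $f$ is irreducible. Let $G$ be the set of $I\in[k]^k$ such that $f_I=\chi(I)f$ for a nonzero scalar $\chi(I)$. Its elements are permutations, since $f$ involves every $v_i$. From $(f_\sigma)_\tau=f_{\tau\circ\sigma}$ we see that $G$ is a subgroup of $\Sk$ and $\chi$ is a character of $G$. In particular $\chi^{k!}=1$, and $|G|\neq0$ in $\FF$.

	Let $c=k^k$, let $n\geq1$ be such that $k!$ divides $n+c$, and put $t=f^{\otimes n}$. Let $A_1,\dots,A_k$ restrict $t$ to $g=\langle\Q(t)\rangle$. By Lemma~\ref{lem:separate} there are tuples $v^I$ with $f(v^I)=1$ for all $I$ and $f_I(v^I)=0$ for $I\notin G$. Define $B$ by \eqref{eq:B}. In \eqref{eq:expand} the terms with $J\notin G$ vanish. For $J=\sigma\in G$ the product over $I$ is $\chi(\sigma)^c$, and $t_\sigma=\chi(\sigma)^nt$ gives
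	\[
		t(A_{\sigma(1)}x_1,\dots,A_{\sigma(k)}x_k)=\chi(\sigma)^n\,t(A_1x_{\sigma^{-1}(1)},\dots,A_kx_{\sigma^{-1}(k)})=\chi(\sigma)^n\,g(x_1,\dots,x_k).
	\]
	Hence \eqref{eq:expand} equals $\sum_{\sigma\in G}\chi(\sigma)^{n+c}g=|G|\,g$. After rescaling $B$ we obtain $\Qs(f^{\otimes(n+c)})\geq\Q(f^{\otimes n})$. This holds for infinitely many $n$, which proves the claim.

	Suppose now that $f$ is reducible. Then $f$, and hence each $f^{\otimes n}$, is a product of two multilinear forms in complementary nonempty sets of arguments. This property passes to restrictions and fails for $\langle2\rangle$, so $\aQ(f)\leq1$. It remains to show that $\Qs(f^{\otimes m})\geq1$ for infinitely many $m$.

	Let $H=\{\sigma\in\Sk:f_\sigma=f\}$. Rescaling a generic tuple, we find $v$ with $f(v)=1$ and $f_\sigma(v)\neq1$ for all $\sigma\in\Sk\setminus H$. Put $p_m=\sum_{\sigma\in\Sk}f_\sigma(v)^m$. The series
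	\[
		\sum_{m\geq0}p_mz^m=\frac{|H|}{1-z}+\sum_{\sigma\in\Sk\setminus H}\frac{1}{1-f_\sigma(v)z}
	\]
	has a pole at $z=1$, because $|H|$ divides $k!$. So it is not a polynomial, and $p_m\neq0$ for infinitely many $m$. For $w=\sum_iz_iv_i^{\otimes m}$, the coefficient of $z_1\cdots z_k$ in $f^{\otimes m}(w,\dots,w)$ is $p_m$. Whenever $p_m\neq0$ there is thus a vector $w$ with $f^{\otimes m}(w,\dots,w)\neq0$, and rescaling it gives $\langle1\rangle\symleq f^{\otimes m}$.
\end{proof}

The conjecture in \cite[Section~3.1]{CFTZ} does not name a field. Theorem~\ref{th:general} refutes it over the fields considered here, but says nothing about other fields. The condition on the characteristic cannot be removed from any of the theorems above:

\begin{example}
	Let $\FF$ have characteristic $p$ with $0<p\leq k$, and let $h=\sum_{\sigma\in\Sk}e_{\sigma(1)}\otimes\dots\otimes e_{\sigma(k)}$. Permuting the legs gives a free action of $\Sk$ on the support of $h^{\otimes n}$. Each orbit contributes $k!$ equal terms to $h^{\otimes n}(w,\dots,w)$, so this expression is zero for every $w$. Hence $\aQs(h)=0$, whereas $\langle1\rangle\leq h$ and so $\aQ(h)\geq1$.
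\end{example}

\begin{thebibliography}{99}

\bibitem{BS06}
G.~R. Belitskii and V.~V. Sergeichuk.
Congruence of multilinear forms.
\emph{Linear Algebra Appl.}, 418:751--762, 2006.

\bibitem{BDNS26}
B.~Biaggi, J.~Draisma, K.~de Nooij, and I.~van Santen.
Symmetric subrank and its border analogue.
arXiv:2604.12801, 2026.

\bibitem{CFTZ}
M.~Christandl, O.~Fawzi, H.~Ta, and J.~Zuiddam.
Symmetric subrank of tensors and applications.
arXiv:2104.01130, 2021.

\bibitem{CGLM08}
P.~Comon, G.~Golub, L.-H. Lim, and B.~Mourrain.
Symmetric tensors and symmetric tensor rank.
\emph{SIAM J. Matrix Anal. Appl.}, 30(3):1254--1279, 2008.

\bibitem{Lang}
S.~Lang.
\emph{Algebra}.
Revised third edition, Springer, 2002.

\bibitem{Lov26}
B.~Lovitz.
A $27\times27\times27$ counterexample to Comon's conjecture.
arXiv:2609.28292, 2026.

\bibitem{Shi18}
Y.~Shitov.
A counterexample to Comon's conjecture.
\emph{SIAM J. Appl. Algebra Geom.}, 2(3):428--443, 2018.

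\bibitem{Shi22}
Y.~Shitov.
The subrank of a complex symmetric tensor can exceed its symmetric subrank.
Preprint, 2022.

\bibitem{Str87}
V.~Strassen.
Relative bilinear complexity and matrix multiplication.
\emph{J. Reine Angew. Math.}, 375/376:406--443, 1987.

\bibitem{Str88}
V.~Strassen.
The asymptotic spectrum of tensors.
\emph{J. Reine Angew. Math.}, 384:102--152, 1988.

\end{thebibliography}

\end{document}
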